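\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{prob}{Problem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zn}{\Z/n\Z}
\newcommand{\m}{\mathfrak{m}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{A SHORT PROOF OF A THEOREM OF CHAPPELON ON BALANCED STEINHAUS TRIANGLES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A finite sequence in $\Zn$ generates, by Pascal's rule, a triangle called its \textit{Steinhaus triangle}. The sequence is \textit{balanced} if all residues are equally frequent in this triangle. In 2008, Chappelon proved that, for $n$ odd, an arithmetic progression with invertible common difference is balanced whenever its length is $0$ or $-1$ modulo $\alpha(n)n$, where $\alpha(n)$ is the order of $2^n$ modulo $n$. We give a self-contained proof which consists in summing a geometric series of roots of unity along each row, and a second one across the rows. It needs no induction on $n$ and no dissection into smaller triangles. The same computation gives Chappelon's refinement for antisymmetric progressions, and hence his solution of Molluzzo's problem for $n=3^k$. It also shows that the set of lengths in the theorem cannot be enlarged.
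\end{abstract}

\section{Introduction}

Let $n$ and $m$ be positive integers. To a sequence $X=(x_1,\ldots,x_m)$ in $\Zn$ one attaches its \textit{derived sequence}
$$
\partial X=(x_1+x_2,\ x_2+x_3,\ \ldots,\ x_{m-1}+x_m),
$$
which has one term fewer. The sequences $X,\partial X,\ldots,\partial^{m-1}X$ are the \textit{rows} of the \textit{Steinhaus triangle} $\Delta X$, which we regard as a multiset of $\binom{m+1}{2}$ elements. It is convenient to add an empty row $\partial^mX$. We call $X$ \textit{balanced} when all elements of $\Zn$ appear equally often in $\Delta X$. Figure~\ref{fig1} gives an example in $\Z/3\Z$, in which every residue appears five times.

\begin{figure}[!ht]
$$
\setlength{\arraycolsep}{3pt}
\begin{array}{ccccccccc}
\mathbf{0}&&\mathbf{1}&&\mathbf{2}&&\mathbf{0}&&\mathbf{1}\\
&1&&0&&2&&1&\\
&&\mathbf{1}&&\mathbf{2}&&\mathbf{0}&&\\
&&&0&&2&&&\\
&&&&\mathbf{2}&&&&
\end{array}
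$$
\caption{\label{fig1}The triangle of the balanced sequence $(0,1,2,0,1)$ in $\Z/3\Z$}
\end{figure}

A balanced sequence of length $m$ can exist only if $n$ divides $\binom{m+1}{2}$. For $n=2$, Steinhaus \cite{steinhaus} asked in 1963 whether the converse holds, and Harborth \cite{harborth} proved in 1972 that it does. Molluzzo \cite{molluzzo} raised the question for a general modulus.

\begin{prob}[Molluzzo, 1976]
Suppose that $n$ divides $\binom{m+1}{2}$. Must some sequence of length $m$ in $\Zn$ be balanced?
\end{prob}

The answer is not always positive: it fails for $n=15$ and $m=5$, see \cite[Section 1]{chap2011}. Chappelon \cite{chap2008} showed that it is positive when $n$ is a power of $3$, and that there are infinitely many balanced sequences modulo every odd $n$. His sequences are arithmetic progressions. Later results include the case $n=4$ \cite{chapelia}, all lengths divisible by $n$ when $n$ is odd \cite{chap2011}, and the existence of infinitely many balanced sequences for every modulus \cite{chap2025}.

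We know of two proofs of the main theorem of \cite{chap2008}, which is Theorem~\ref{main} below. The original one is an induction on $n$, which removes the largest prime factor and dissects $\Delta X$ into a family of triangles and two families of parallelograms. The second one, in \cite{chap2015}, covers additive cellular automata in any dimension. It relies on a separate balancing theorem for arithmetic simplices, which generalize the doubly arithmetic triangles of \cite{chap2011}. In this paper we replace these arguments by one direct computation.

Its ingredients are not new. Testing equidistribution with roots of unity is the finite form of Weyl's criterion. The description of the rows is, up to a change of coordinates, that of \cite[Section 3]{chap2008}. Sorting the entries by their position modulo a multiplicative order is the idea behind the use of arithmetic simplices in \cite{chap2015}, and is also familiar from the study of linear recurrences in residue classes \cite{narkiewicz}. What shortens the proof is to treat one root of unity at a time, and to use the order of $2$ modulo \textit{the order of that root} rather than modulo $n$. None of the results cited above is used in the proofs.

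The plan is the following. Section 2 recalls the test by roots of unity, and Section 3 computes the contribution of one row. The main theorem is proved in Section 4. Section 5 treats antisymmetric progressions and the moduli $3^k$. In Section 6 we add a converse to the main theorem, and Section 7 contains two remarks and a question.

\section{Balanced sequences and roots of unity}

If $\omega$ is a complex $n$th root of unity, then $\omega^x$ makes sense for $x\in\Zn$. For a finite multiset or sequence $M$ in $\Zn$, let $\m_M(x)$ be the multiplicity of $x$ in $M$, and put
$$
S_\omega(M)=\sum_{x\in\Zn}\m_M(x)\,\omega^x.
$$

\begin{lem}\label{test}
A sequence $X$ in $\Zn$ is balanced if, and only if, $S_\omega(\Delta X)=0$ for every $n$th root of unity $\omega\neq1$.
\end{lem}

\begin{proof}
The polynomial $\sum_{x=0}^{n-1}\m_{\Delta X}(x)T^x$ has degree at most $n-1$. Hence it vanishes at the $n-1$ distinct roots of $1+T+\cdots+T^{n-1}$ exactly when it is a constant multiple of $1+T+\cdots+T^{n-1}$.
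\end{proof}

\section{Rows generated by an arithmetic progression}

From now on, $n$ is odd. For $a$ and $d$ in $\Zn$, consider
$$
X=AP(a,d,m)=(a,\ a+d,\ \ldots,\ a+(m-1)d).
$$
We describe $X$ by its \textit{half-difference} $h=2^{-1}d$ and its \textit{centre} $c=a+(m-1)h$, because derivation simply doubles both.

\begin{prop}\label{row}
Let $d$ be invertible and let $\omega\neq1$ be an $n$th root of unity, of order $q$. Put $w_i=\omega^{2^ic}$ and $z_i=\omega^{2^ih}$ for $i\geq0$. Then each $z_i$ has order $q$, and
\begin{equation}\label{eqrow}
S_\omega(\partial^iX)=w_i\,\frac{z_i^{m-i}-z_i^{-(m-i)}}{z_i-z_i^{-1}}\qquad\text{for all }0\leq i\leq m.
\end{equation}
\end{prop}

\begin{proof}
As $2^ih$ is invertible, $z_i$ has order $q$. Since $q>1$ is odd, $z_i\neq z_i^{-1}$. The row $\partial^iX$ has length $\ell=m-i$, and its terms are
$$
2^i\bigl(c+(2j-1-\ell)h\bigr),\qquad 1\leq j\leq\ell.
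$$
Indeed, this holds for $i=0$, and the terms of indices $j$ and $j+1$ add up to $2^{i+1}\bigl(c+(2j-1-(\ell-1))h\bigr)$. Thus $S_\omega(\partial^iX)=w_i\sum_{j=1}^{\ell}z_i^{2j-1-\ell}$, and summing this geometric series gives \eqref{eqrow}.
\end{proof}

\section{Balanced arithmetic progressions modulo an odd number}

Let $\alpha(n)$ be the least positive integer $k$ with $2^{kn}\equiv1\pmod n$.

\begin{thm}[Chappelon {\cite[Section 4]{chap2008}}]\label{main}
Let $n$ be odd, let $a,d\in\Zn$ with $d$ invertible, and let $m$ be a positive integer congruent to $0$ or $-1$ modulo $\alpha(n)n$. Then $X=AP(a,d,m)$ is balanced.
\end{thm}

\begin{proof}
Choose $N\in\{m,m+1\}$ divisible by $\alpha(n)n$, so that $n\mid N$ and $2^N\equiv1\pmod n$. Since $\partial^mX$ is empty, in both cases $\Delta X$ consists of the rows $\partial^iX$ with $0\leq i<N$.

Let $\omega\neq1$ be an $n$th root of unity, let $q$ be its order, and let $e$ be the multiplicative order of $2$ modulo $q$. As $q$ divides $n$ and $(\Z/q\Z)^*$ has fewer than $q$ elements, we have
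\begin{equation}\label{eqorder}
q\mid N,\qquad e\mid N,\qquad 0<e<q.
\end{equation}
We group the rows according to the residue $r\in\{0,\ldots,e-1\}$ of $i$ modulo $e$. If $i=r+te$, then $2^i\equiv2^r\pmod q$, so $w_i=w_r$ and $z_i=z_r$. Writing $z=z_r$, we get from \eqref{eqrow}
\begin{equation}\label{eqclass}
\sum_{t=0}^{N/e-1}S_\omega(\partial^{r+te}X)
=\frac{w_r}{z-z^{-1}}\left(z^{m-r}\sum_{t=0}^{N/e-1}z^{-te}\;-\;z^{r-m}\sum_{t=0}^{N/e-1}z^{te}\right).
\end{equation}
Since $z$ has order $q$, \eqref{eqorder} gives $z^N=1$ and $z^e\neq1$. Both geometric series on the right are therefore zero. Summing over $r$ yields $S_\omega(\Delta X)=0$, and $X$ is balanced by Lemma~\ref{test}.
\end{proof}

\section{The antisymmetric refinement}

The progression $X$ is \textit{antisymmetric}, meaning that reversing it changes its sign, exactly when $c=0$. In that case the powers of $2$ only matter up to sign. Let $\beta(n)$ be the least positive integer $k$ with $2^{kn}\equiv\pm1\pmod n$.

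\begin{thm}[Chappelon {\cite[Section 5]{chap2008}}]\label{anti}
Let $n$ be odd, let $d\in\Zn$ be invertible, and let $m$ be a positive integer.
\begin{itemize}
\item If $m\equiv0\pmod{\beta(n)n}$, then $AP(2^{-1}d,d,m)$ is balanced.
\item If $m\equiv-1\pmod{\beta(n)n}$, then $AP(d,d,m)$ is balanced.
\end{itemize}
\end{thm}

\begin{proof}
Put $N=m$ in the first case and $N=m+1$ in the second. Then $n\mid N$ and $2^N\equiv\pm1\pmod n$. In both cases $c=Nh=0$, so every $w_i$ equals $1$.

Given an $n$th root of unity $\omega$ of order $q>1$, we now let $e$ be the order of $2$ in the group $(\Z/q\Z)^*/\{\pm1\}$. Then \eqref{eqorder} still holds. For $i=r+te$ we have $z_i=z_r^{\pm1}$, and the fraction in \eqref{eqrow} does not change when $z_i$ is replaced by $z_i^{-1}$. Hence \eqref{eqclass} also holds, and we conclude as in the proof of Theorem~\ref{main}.
\end{proof}

\begin{cor}[Chappelon {\cite[Section 5]{chap2008}}]
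For all positive integers $k$ and $m$, the group $\Z/3^k\Z$ admits a balanced sequence of length $m$ exactly when $3^k$ divides $\binom{m+1}{2}$.
\end{cor}

\begin{proof}
We noted in Section 1 that the condition is necessary. If it holds, then $3^k$ divides one of the coprime integers $m$ and $m+1$. Moreover $2^{3^k}\equiv-1\pmod{3^k}$, because this is true for $k=1$ and $x\equiv-1\pmod{3^k}$ implies $x^3\equiv-1\pmod{3^{k+1}}$. So $\beta(3^k)=1$, and Theorem~\ref{anti} applies with $d=1$.
\end{proof}

\section{Necessity of the condition on the length}

Formula \eqref{eqrow} also gives a converse to Theorem~\ref{main}, which we have not seen stated elsewhere.

\begin{thm}\label{converse}
Let $n$ be odd, let $d\in\Zn$ be invertible, and let $m$ be a positive integer. If $AP(a,d,m)$ is balanced for every $a\in\Zn$, then $m\equiv0$ or $-1\pmod{\alpha(n)n}$.
\end{thm}

\begin{proof}
We may assume that $n\geq3$. Let $\omega$ have order $n$, and let $e<n$ be the order of $2$ modulo $n$. If $un$ is a multiple of $e$, then $2^{un}\equiv1\pmod n$, so $\alpha(n)$ divides $u$. It is thus enough to show that $m$ or $m+1$ is a common multiple of $n$ and $e$.

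When $a$ runs through $\Zn$, so does $c$. By Lemma~\ref{test} and \eqref{eqrow}, we have, for every $c$,
$$
\sum_{r=0}^{e-1}\bigl(\omega^{2^r}\bigr)^c\,\frac{U_r}{z_r-z_r^{-1}}=0,
\qquad\text{where}\quad
U_r=\sum_{\substack{1\leq\ell\leq m\\ \ell\equiv m-r\ (\mathrm{mod}\ e)}}\bigl(z_r^{\ell}-z_r^{-\ell}\bigr).
$$
Here $z_r$ and $U_r$ do not depend on $c$, and the $e$ numbers $\omega^{2^r}$ are distinct. The values $c=0,\ldots,e-1$ therefore give an invertible Vandermonde system, and every $U_r$ is zero.

For $1\leq b\leq e$, let $k_b$ be the number of integers $\ell\equiv b\pmod e$ with $1\leq\ell\leq m$. Taking $r\equiv m-b\pmod e$ and $z=z_r$, we find
$$
0=U_r=\bigl(z^b-z^{-b-(k_b-1)e}\bigr)\frac{z^{k_be}-1}{z^e-1}.
$$
As $z$ has order $n$, it follows that
\begin{equation}\label{eqalt}
n\mid k_be\qquad\text{or}\qquad n\mid 2b+(k_b-1)e.
\end{equation}
Write $m=ke+s$ with $0\leq s<e$. Then $k_b=k+1$ for $b\leq s$, and $k_b=k$ for $b>s$.

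\smallskip\noindent\textbf{Case 1: $n$ divides $ke$.}
If $s\geq1$, then \eqref{eqalt} for $b=1$ gives $n\mid e$ or $n\mid2$, and both are impossible. So $m=ke$, which is a multiple of $n$ and of $e$.

\smallskip\noindent\textbf{Case 2: $n$ does not divide $ke$.}
For $b=e$, \eqref{eqalt} gives $n\mid(k+1)e$. If $s\leq e-2$, then for $b=e-1$ it also gives $n\mid(k+1)e-2$, whence $n\mid2$, which is impossible. So $m+1=(k+1)e$, which is a multiple of $n$ and of $e$.
\end{proof}

\section{Concluding remarks and a further question}

When $n$ is prime, the integer $e$ in the proof of Theorem~\ref{main} is the same for all $\omega\neq1$. The proof then shows that each of the $e$ classes of rows contains all residues equally often. In Figure~\ref{fig1}, where $e=2$, every residue appears three times in the bold rows and twice in the others.

When $n$ is composite, it is important to let $e$ depend on $\omega$. For instance, $2$ has order $6$ modulo $21$. For a root of order $q=3$, the geometric series in \eqref{eqclass} would not vanish with $e=6$, but they do with $e=2$. This freedom is what replaces the induction on $n$.

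Finally, Theorem~\ref{converse} concerns all first terms $a$ at once. Theorem~\ref{anti} shows that a particular progression may be balanced for other lengths, and we do not determine all such cases here.

\begin{prob}
For $n$ odd, find all pairs $(a,m)$ such that $AP(a,1,m)$ is balanced in $\Zn$.
\end{prob}

\end{document}
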